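\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{center}
\large \bf Stable exponential cosmological solutions with any number of factor spaces in the Lovelock model with a $\Lambda$-term
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the Lovelock model of arbitrary order $p\ge 2$ with a $\Lambda$-term and its exponential cosmological solutions with non-static volume. We prove that a stable solution with $r$ factor spaces of dimensions $k_1,\dots,k_r$ exists for suitable couplings if and only if $r\le 2p-1$, all $k_a\ge2$, and the $k_a$ are not all equal when $r=2p-1$. For $k_1=3$ we find all sets of dimensions for which such a solution can describe an expanding $3$-dimensional subspace with zero variation of the effective gravitational constant $G$. For given couplings we obtain a necessary and sufficient condition for the existence of a stable solution with $2p-1$ factor spaces, and show that the admissible values of $\Lambda$ fill an interval up to finitely many points. Stability is understood in the nonlinear sense, within the class of diagonal cosmological metrics.
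\end{abstract}

\section{Introduction}

This paper is devoted to the $D$-dimensional Lovelock model \cite{Lov} of order $p$ with a $\Lambda$-term. For $p=2$ it is the Einstein-Gauss-Bonnet (EGB) model. We look for solutions with scale factors $\exp(h_at)$, where the distinct Hubble-like parameters $h_1,\dots,h_r$ belong to flat factor spaces of dimensions $k_1,\dots,k_r$. We call $(k_1,\dots,k_r)$ the \emph{type} of the solution.

Ernazarov and Ivashchuk \cite{EI-18} found stable EGB solutions of types $(3,4,4)$, $(3,3,2)$ and $(3,4,3)$. The last two allow zero variation of the effective gravitational constant $G$, see also \cite{EI-17}. The three-factor EGB problem was later solved for general dimensions \cite{EI-19,EI-22}; for two factor spaces see \cite{IK}. These works use the linear stability criterion of ref. \cite{Ivas-16}. For general $p$, Chirkov, Pavluchenko and Toporensky \cite{CPT} gave a recursive scheme which leads to the bound $r\le2p-1$, and carried it out for $p\le3$, $D=7,8$. The stable solutions among these have at most three factor spaces \cite{Pavl-15}. Anisotropic attractors of the cubic model were also studied in \cite{Pavl-18,TKY}. The scheme of ref. \cite{CPT} leaves a polynomial system to be solved for each type. To our knowledge, it has remained open which of these systems have stable real solutions.

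Here we settle this question for all $p$ and $D$ (Theorem 1). We also find all types $(3,k_2,\dots,k_r)$ compatible with stability and zero variation of $G$ (Theorem 2), and all couplings $\alpha_1,\dots,\alpha_p$ for which the maximal number $2p-1$ of factor spaces is reached by a stable solution (Theorem 3). For $p=2$ these statements agree with the works cited above. The new content is the case $p\ge3$, which includes stable solutions with constant $G$ and arbitrarily many factor spaces.

\section{The cosmological model}

We start from the action
\begin{equation}
S=\int d^Dz\sqrt{|g|}\Bigl\{\alpha_1(R[g]-2\Lambda)+\sum_{j=2}^p\alpha_j{\cal L}_j[g]\Bigr\},
\end{equation}
where
$$
{\cal L}_j=2^{-j}\delta^{M_1\dots M_{2j}}_{N_1\dots N_{2j}}
R^{N_1N_2}{}_{M_1M_2}\cdots R^{N_{2j-1}N_{2j}}{}_{M_{2j-1}M_{2j}},
$$
so that ${\cal L}_2$ is the Gauss-Bonnet term. In a \emph{model of order $p\ge2$} we have $\alpha_1\alpha_p\ne0$ and $n=D-1\ge2p$.

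For the diagonal metric
\begin{equation}
g=-dt\otimes dt+\sum_{i=1}^ne^{2\beta^i(t)}dy^i\otimes dy^i \label{metric}
\end{equation}
put $h^i=\dot\beta^i$ and $V=\exp\sum_i\beta^i$. For any vector $u$, let $e_j(u)$ be the elementary symmetric polynomials of its entries and $S_j(u)$ the sums of their $j$-th powers. Up to a total derivative the Lagrangian equals $-VF(h)$ \cite{CPT}, where
\begin{equation}
F(h)=\sum_{j=0}^pc_je_{2j}(h),\qquad c_0=2\alpha_1\Lambda,\qquad c_j=\frac{(2j)!}{2j-1}\alpha_j\quad(j\ge1).
\end{equation}
The function $F$ is even, symmetric, and affine in each variable. Denote $L_i=\partial F/\partial h^i$ and $L_{ij}=\partial^2F/\partial h^i\partial h^j$. The constraint and the evolution equations are
\begin{equation}
E=\sum_ih^iL_i-F=0,\qquad \frac{dL_i}{dt}+S_1(h)L_i-F=0. \label{eom}
\end{equation}
For $p=2$ they are equivalent to those of ref. \cite{EI-18}; our $L_i$ carry an extra factor $-\alpha_1$.

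An exponential solution is a constant solution $h(t)=v$. As in \cite{EI-18}, we assume throughout that $S_1(v)\ne0$. Then (\ref{eom}) reduces to
\begin{equation}
Y_i=S_1(v)L_i(v)-F(v)=0,\qquad i=1,\dots,n, \label{Y}
\end{equation}
because $\sum_iv^iY_i=S_1E$. If $v$ is a solution, so is $-v$.

\section{Solutions with $r$ factor spaces}

We write a solution of type $(k_1,\dots,k_r)$ as
\begin{equation}
v=(\overbrace{h_1,\dots,h_1}^{k_1},\dots,\overbrace{h_r,\dots,h_r}^{k_r}),\qquad h_a\ne h_b\ \ (a\neq b), \label{v}
\end{equation}
and call it \emph{regular} if
\begin{equation}
S_1(v)>0,\qquad \det(L_{ij}(v))\ne0. \label{reg}
\end{equation}
In Section 4 we show, using only Proposition 1 below, that a solution is stable if and only if it is regular.

At a solution we have $\partial Y_i/\partial v^j=S_1L_{ij}$. By the implicit function theorem, a regular solution \emph{persists}: it continues uniquely to a regular solution under any small change of the $c_j$, including the addition of small terms of higher order. By uniqueness the new solution is invariant under the same permutations, so it has the same type.

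\subsection{The master equations}

Put $d=2p-1$ and $J=\{1,\dots,d-1,d+1\}$. Define numbers $\mu_j$ by
\begin{equation}
C(z)=\sum_{j=0}^p\frac{c_{p-j}}{c_p}z^{2j}=\exp\sum_{j\ge1}\frac{\mu_j}{j}z^j. \label{mu}
\end{equation}
The odd $\mu_j$ vanish. The numbers $\mu_2,\mu_4,\dots,\mu_{2p}$ are in one-to-one correspondence with the ratios $c_j/c_p$, and if all of them are positive then so are all the ratios. Only $\mu_{2p}$ among them involves $c_0$, through the term $2p\,c_0/c_p$. In this subsection we need only $c_p\ne0$.

\begin{proposition}
A vector (\ref{v}) with $S_1(v)\ne0$ is a solution if and only if $r\le d$ and the numbers $x_a=h_a$, $a\le r$, can be completed by complex numbers $x_{r+1},\dots,x_d$ so that
\begin{equation}
\sum_{a=1}^d(k_a-1)x_a^j=\mu_j,\qquad j\in J, \label{master}
\end{equation}
where $k_a=0$ for $a>r$. For a solution the matrix $(L_{ij})$ is block diagonal. Its $a$-th block is $-P'(x_a)(1-\delta_{ij})$, where $P(y)=c_p\prod_{a=1}^d(x_a-y)$. Hence
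\begin{equation}
\det(L_{ij}(v))=\prod_{a=1}^r(1-k_a)P'(x_a)^{k_a}. \label{det}
\end{equation}
\end{proposition}

\begin{proof}
Let $B(z)=C(z)\prod_i(1+v^iz)=\sum_jB_jz^j$. Then $F(v)=c_pB_{d+1}$. Differentiation shows that $L_i/c_p$ and $L_{ij}/c_p$ ($i\ne j$) are the coefficients of $z^d$ in
\begin{equation}
\frac{B(z)}{1+v^iz}\qquad\text{and}\qquad\frac{zB(z)}{(1+v^iz)(1+v^jz)}. \label{coef}
\end{equation}
For any number $\nu$ define $x_1,\dots,x_d$ by
\begin{equation}
A(z)=\sum_{j=0}^dB_jz^j-\nu z^d=\prod_{a=1}^d(1+x_az). \label{A}
\end{equation}
Expanding the first fraction in (\ref{coef}), and using $B_1=S_1(v)$, we get
\begin{align}
L_i&=P(v^i)+c_p\nu, \label{LP}\\
B/A&=1+\nu z^d+\bigl(B_{d+1}-\nu S_1(v)\bigr)z^{d+1}+O(z^{d+2}). \label{BA}
\end{align}
On the other hand, for any $x$ and $A=\prod_a(1+x_az)$,
\begin{equation}
\ln(B/A)=\sum_{j\ge1}\Bigl[\mu_j-(-1)^j\bigl(S_j(v)-S_j(x)\bigr)\Bigr]\frac{z^j}{j}. \label{log}
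\end{equation}

If $v$ is a solution, take $\nu=B_{d+1}/S_1(v)$. By (\ref{Y}) and (\ref{LP}) every $v^i$ is one of the $x_a$. Comparison of (\ref{BA}) with (\ref{log}) gives (\ref{master}).

Conversely, (\ref{master}) and (\ref{log}) give $B/A=1+\nu z^d+O(z^{d+2})$ for some $\nu$. Then (\ref{A}) holds with this $\nu$, and (\ref{BA}) gives $F=c_p\nu S_1$. By (\ref{LP}) we have $L_i=c_p\nu$, so (\ref{Y}) holds.

Finally, $L_{ii}=0$. The second fraction in (\ref{coef}) is minus the divided difference of the first one. Thus for $i\neq j$ we have $L_{ij}=-(P(v^i)-P(v^j))/(v^i-v^j)=0$ if $v^i\ne v^j$, and $L_{ij}=-P'(v^i)$ if $v^i=v^j$.
\end{proof}

So a solution is regular if and only if $S_1>0$, $k_1,\dots,k_r\ge2$, and $h_1,\dots,h_r$ are simple roots of $P$. For $p=2$ the cubic equation for the $v^i$ and the block structure are known from refs. \cite{Ivas-16,EI-17}.

\subsection{The case of an arbitrary type}

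\begin{theorem}
Let $p\ge2$ and $n=k_1+\dots+k_r\ge2p$. Some model of order $p$ has a stable solution of type $(k_1,\dots,k_r)$ if and only if $r\le2p-1$, all $k_a\ge2$, and the $k_a$ are not all equal when $r=2p-1$. The couplings for which such a solution exists form an open set.
\end{theorem}

We first prepare some tools. Let $r\le d$ and $k_1,\dots,k_r\ge2$. The weights $\omega_a=k_a-1$, $a=1,\dots,d$, are then nonzero. The odd equations in (\ref{master}) define the cone
\begin{equation}
Z=\Bigl\{x\in\R^d:\ \sum_a\omega_ax_a^{2j-1}=0,\quad j=1,\dots,p-1\Bigr\}. \label{Z}
\end{equation}
For $x\in Z$ we put $c_p=1$ and read the even equations as the definition of $c_0,\dots,c_{p-1}$. The problem is to find real points of $Z$ for which (\ref{reg}) holds. We use the following two lemmas, proved in the Appendix. All sets below are semi-algebraic, and we use the standard properties of their dimension \cite{BCR}.

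\begin{lemma}
Let $b_c$, $\Omega_c$ $(c=1,\dots,m)$ be real numbers, with not all $\Omega_c$ zero. Let $K$ be the set of $y\in\R^m$ with distinct positive entries such that $\sum_c\Omega_cy_c=0$ and, for some non-constant real polynomial $f$ of degree at most $p-2$, $f(y_c^2)=b_c$ for all $c$. Then $\dim K\le p-2$.
\end{lemma}

\begin{lemma}
Let $\Phi:\R^d\to\R^s$, $s<d$, be continuous and odd. Let $W\subset\R^d$ be a semi-algebraic set, invariant under multiplication by nonzero reals, with $\dim W\le d-s-1$. Then the subspaces $U$ of dimension $s+1$ which contain a nonzero point $x\notin W$ with $\Phi(x)=0$ are dense in the Grassmannian.
\end{lemma}

We divide $\R^d$ into finitely many \emph{strata} by fixing which $x_a$ vanish, the signs $\varepsilon_a$ of the others, and which $|x_a|$ coincide. On a stratum the indices of the nonzero entries form $m$ classes, and $x_a=\varepsilon_ay_c$ for $a$ in the class $c$, with distinct positive $y_1,\dots,y_m$. Equations (\ref{Z}) become
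\begin{equation}
\sum_c\Omega_cy_c^{2j-1}=0\quad(j=1,\dots,p-1),\qquad \Omega_c=\sum_{a\in c}\varepsilon_a\omega_a. \label{strat}
\end{equation}
We call a stratum \emph{null} if all $\Omega_c=0$. Then each class has at least two elements, so its dimension is $m\le p-1$.

If a non-null stratum meets $Z$, the Vandermonde determinant shows that at least $p$ of the $\Omega_c$ are nonzero. It also shows that the Jacobians of (\ref{strat}) and of (\ref{Z}) have rank $p-1$ there. Hence $Z$ meets this stratum in a manifold of dimension $m-p+1$. Moreover, the part $Z_0$ of $Z$ lying in non-null strata is a manifold of dimension $p$.

Let $\ell(x)=\sum_a\ell_ax_a$ be a linear form which is not a multiple of $\omega(x)=\sum_a\omega_ax_a$. At a critical point of $\ell$ on $Z_0$, the Lagrange rule gives $\ell_a=\omega_af(x_a^2)$ with $\deg f\le p-2$, and $f$ is not constant. Lemma 1, applied on each stratum, gives
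\begin{equation}
\dim\{\text{critical points of $\ell$ on $Z_0$}\}\le p-2. \label{crit}
\end{equation}

\begin{proof}[Proof of Theorem 1]
The conditions $r\le d$ and $k_a\ge2$ are necessary by Proposition 1. If $r=d$ and all $k_a$ are equal, equation (\ref{master}) with $j=1$ gives $S_1=0$.

Suppose now that the conditions hold. Then $k_1,\dots,k_d$ are not all equal, so $\sigma(x)=\sum_ak_ax_a$ is not a multiple of $\omega$. Let $W$ consist of the points of $Z$ at which $m<d$ or $\sigma=0$. By the description of the strata and by (\ref{crit}), $\dim W\le p-1$. Lemma 2 with $s=p-1$ gives a point $x\in Z\setminus W$. Its entries are distinct, and after a possible change of sign $S_1=\sigma(x)>0$. This is a regular solution. By persistence we can make $c_1\ne0$, and the set of admissible couplings is open.
\end{proof}

\subsection{The case of zero variation of $G$}

Let $k_1=3$ and let $h_1=H$ be the Hubble parameter of our space. In the Jordan frame $G$ is inversely proportional to the internal volume, so that (cf. \cite{EI-18})
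\begin{equation}
{\rm var}=\frac{\dot G}{GH}=-\frac{\ell(x)}{H},\qquad \ell(x)=\sum_{a\ge2}k_ax_a,\qquad S_1=3H+\ell .
\end{equation}

\begin{theorem}
Let $p\ge2$ and $n=3+k_2+\dots+k_r\ge2p$. Some model of order $p$ has a stable solution of type $(3,k_2,\dots,k_r)$ with $H>0$ and ${\rm var}=0$ if and only if $r\le2p-1$, all $k_a\ge2$, and $k_2,\dots,k_r$ are not all equal when $r=3$ or $r=2p-1$.
\end{theorem}

\begin{proof}
\emph{Necessity.} In view of Theorem 1 we need only treat $k_2=\dots=k_r=k\ge2$. If $r=d$, equation (\ref{master}) with $j=1$ gives
\begin{equation}
{\rm var}=\frac{2k}{k-1}\ne0. \label{vark}
\end{equation}

If $r=3$ and $\ell=0$, then $h_2=-h_3=h$ with $Hh\ne0$. Freeze $k-1$ variables at $h$ and $k-1$ variables at $-h$. Their odd elementary symmetric polynomials vanish, so $F=g_0+g_2e_2+g_4e_4$ in the remaining five variables, with constant $g_j$. The entries $L_{ij}$ joining the first block to the other two are $g_2+g_4(H^2\mp2Hh)$. They vanish by Proposition 1, so $g_2=g_4=0$. The first block is then zero and the solution is not regular.

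\emph{Sufficiency.} For $r=2$ take the product of de Sitter space and flat space, $v=(H,H,H,0,\dots,0)$ with $H>0$, and put $c_2=-c_1/H^2$, $c_0=3c_1H^2$. For any $c_3,\dots,c_p$ we have $L_i=2c_1H$ and $F=6c_1H^2$, so (\ref{Y}) holds. The off-diagonal entries of the two blocks are $c_1$ and $-2c_1$, so the solution is regular.

Let $r\ge3$. By a \emph{crossing} we mean a compact path in $Z$ along which the solution is regular and $c_1\ne0$, and at whose ends $\ell$ has opposite signs. It is enough to find a crossing for some order $p'\le p$. Indeed, if $p'<p$ we switch on a small $c_p\ne0$, and by compactness the whole path of solutions persists. At some point of it $\ell=0$, and there $3H=S_1>0$. In each of the three cases below we choose such an order and denote it again by $p$.

\medskip
\noindent\emph{(a) The numbers $k_2,\dots,k_r$ cannot be arranged in pairs of equal numbers.}
Take $p=\lfloor r/2\rfloor+1$. Then at most one of $k_1,\dots,k_d$ is zero, and $r\ge p+1$. Let $W$ be the set of points of $Z\cap\{\ell=0\}$ which
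\begin{itemize}
\item[(i)] lie in a null stratum, or
\item[(ii)] lie in $Z_0$ and on one of the hyperplanes $x_1=0$, $x_a=x_b$ ($a\ne b$), or
\item[(iii)] are critical points of $\ell$ on $Z_0$.
\end{itemize}
We claim that $\dim W\le p-2$. For (iii) this is (\ref{crit}), since $\ell\ne0$ does not contain $x_1$.

For (i) we must exclude a null stratum with $p-1$ classes on which $\ell\equiv0$. Its classes have two or three elements. If a class contains the index $1$, the relations $\Omega_c=0$ and $\ell\equiv0$ give $\sum_{a\in c}\varepsilon_a=3\varepsilon_1$. The class then has three equal signs, and $\ell\equiv0$ forces two of the $k_a$ to vanish, which is impossible. For any other class the same relations give $\sum_{a\in c}\varepsilon_a=0$, so it is a pair with opposite signs and equal $k_a$. Thus $k_2,\dots,k_d$ form $p-1$ equal pairs. Then $d=r$, and this contradicts the assumption of case (a).

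For (ii), the strata with $m\le d-2$ contribute dimension at most $p-2$. There remain the strata with $m=d-1$, which are open in one of the listed hyperplanes. On none of these hyperplanes is $\ell=\kappa\omega$ with a constant $\kappa$:
\begin{itemize}
\item On $x_1=0$ this would give $k_2=\dots=k_d$, contrary to the assumption.
\item On $x_a=x_b$ with $a,b\ne1$, the coefficient of $x_1$ would give $\kappa=0$, whereas $\ell(1,\dots,1)>0$.
\item On $x_1=x_b$ we would get $\kappa=k_b/(k_b+1)<1$, whereas an index $a\le r$ other than $1$ and $b$ gives $\kappa=k_a/(k_a-1)>1$.
\end{itemize}
Write $\ell=\sum_c\lambda_cy_c$ on such a stratum. At a critical point of $\ell$ on the $(p-1)$-dimensional manifold (\ref{strat}) we have $\lambda_c=\Omega_cf(y_c^2)$ with non-constant $f$ of degree at most $p-2$. If all $\Omega_c\ne0$, these points form a set of dimension at most $p-2$ by Lemma 1. The equality $\Omega_c=0$ occurs only for $x_a=x_b$ with $\{k_a,k_b\}=\{0,2\}$; then $\lambda_c\ne0$ and there are no critical points. Away from the critical points the equation $\ell=0$ lowers the dimension to $p-2$. The claim is proved.

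Apply Lemma 2 with $s=p$ to equations (\ref{Z}) together with $\ell=0$. Since $r\ge p+1$, we may take $U$ so close to a subspace of $\{x_a=0,\ a>r\}$ that $\sum_a\omega_ax_a^{2j}>0$ on $U\setminus\{0\}$ for $j=1,\dots,p$. We get a point $x\in Z_0$ with $\ell=0$, distinct entries and $c_1>0$. After a possible change of sign, $x_1>0$. The solution is regular, and $x$ is not critical for $\ell$. A short path through $x$ in $Z_0$, transversal to $\ell=0$, is a crossing.

\medskip
In the remaining cases $r$ is odd and $k_2,\dots,k_d$ form $p-1$ equal pairs. Let $\kappa_i$ be the common value in the $i$-th pair. We look for points of $Z$ with $x_1=H$ and with entries $\pm\sqrt{s_i}+H\eta_i$ in the $i$-th pair, where the $s_i$ are distinct and positive. After division by $2H$, equations (\ref{Z}) remain polynomial in $H,\eta,s$. At $H=0$ they reduce to the non-degenerate linear system
$$
\sum_i(\kappa_i-1)\eta_is_i^{j-1}=-\delta_{j1},\qquad j=1,\dots,p-1.
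$$
By Lagrange interpolation its solution is
$$
(\kappa_i-1)\eta_i=-l_i,\qquad l_i=\prod_{j\ne i}\frac{s_j}{s_j-s_i},\qquad \sum_il_i=1.
$$
The implicit function theorem now gives points of $Z$ for small $H$, locally uniformly in $s$. They have distinct entries, and
\begin{equation}
\ell=-2H\bigl(\varphi(s)+O(H)\bigr),\qquad \varphi=\sum_ib_il_i,\qquad b_i=\frac{\kappa_i}{\kappa_i-1}.
\end{equation}
At $H=0$ we have $\mu_{2j}=2\sum_i(\kappa_i-1)s_i^j$, so $c_1$ is the coefficient of $u^{p-1}$ in $\prod_i(1-s_iu)^{1-\kappa_i}$.

It suffices to find a point $s$ at which $\varphi$ vanishes and changes sign, and at which this coefficient is nonzero. Near such a point $S_1=3H+\ell>0$ for small $H>0$, and we obtain a crossing.

\medskip
\noindent\emph{(b) The numbers $k_2,\dots,k_r$ form equal pairs but are not all equal.}
Take $p=(r+1)/2$. All $\kappa_i\ge2$, so $c_1>0$. Number the pairs so that $b_1<b_2$, fix $s_2<\dots<s_{p-1}$, and vary $s_1$ in $(0,s_2)$. As $s_1\to0$ we have $\varphi\to b_1>0$. As $s_1\to s_2$ we have $\varphi=b_2+\sum_{i\ne2}(b_i-b_2)l_i\to-\infty$. So the rational function $\varphi$ changes sign in this interval.

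\medskip
\noindent\emph{(c) The number $r$ is odd and $k_2=\dots=k_r=k$.}
By hypothesis $r\ge5$, and $r$ is not maximal for the given order. So we may take $p=(r+3)/2\ge4$. Then $\kappa_1=\dots=\kappa_{p-2}=k$, $\kappa_{p-1}=0$, and $\varphi=b_1(1-l_{p-1})$. We need a simple positive root $s_{p-1}$ of
$$
\prod_{i=1}^{p-2}\Bigl(1-\frac{s_{p-1}}{s_i}\Bigr)=1.
$$
For $p=4$ it is $s_3=s_1+s_2$. If $k=2$, then $c_1=-s_1s_2s_3\ne0$. If $k>2$, then as $s_1\to0$ the number $c_1$ tends to the coefficient of $u^3$ in $(1-s_2u)^{2-k}$, which is positive. For $p>4$ take $s_3,\dots,s_{p-2}$ distinct and large. The simple root survives near $s_1+s_2$ and is smaller than $s_3$. All $\mu_{2j}$ are then positive, so $c_1>0$.
\end{proof}

By persistence, for each type allowed by Theorem 2 any bound $|{\rm var}|<\delta$ holds on a non-empty open set of couplings. This covers the observational bound used in \cite{EI-18}. Formula (\ref{vark}) with $k=4$ gives the value $8/3$ found there for the type $(3,4,4)$.

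\subsection{The case $r=2p-1$ with given couplings}

Now we fix $\alpha_1,\dots,\alpha_p$, and hence $\mu_1,\dots,\mu_{d-1}$, and let only $\Lambda$ vary. Put $N=n-d=D-2p$ and $q=\lfloor N/2\rfloor$.

\begin{theorem}
A stable solution with $2p-1$ factor spaces exists for some $\Lambda$ if and only if $D\ge4p$ and there are distinct positive numbers $s_1,\dots,s_q$ such that
\begin{equation}
\frac{c_{p-j}}{c_p}=\sum_{i_1\le\dots\le i_j}s_{i_1}\cdots s_{i_j},\qquad j=1,\dots,p-1. \label{cond}
\end{equation}
In this case the admissible values of $\Lambda$ form an interval $(\Lambda_-,\Lambda_+)$, where $0<\Lambda_-<\Lambda_+<\infty$, with at most finitely many points removed. Such solutions then exist in all higher dimensions, and the interval does not shrink as $D$ grows.
\end{theorem}

We use two known results.
\begin{itemize}
\item[(V)] For $2\le m\le N$, the set of $w\in\R^N$ with $w_1\le\dots\le w_N$ and prescribed $S_1(w),\dots,S_m(w)$ is empty or contractible (Arnold, Givental, Kostov \cite{Arn,Giv,Kos}). So the values of a continuous symmetric function on the vectors with prescribed $S_1,\dots,S_m$ form an interval.
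\item[(N)] If a polynomial $Q$ has only real roots and $\epsilon\ne0$ is real, then $Q+\epsilon Q'$ has only real roots, and the largest multiplicity of a root, if greater than one, drops by one (Nuij \cite{Nuij}).
\end{itemize}

\begin{proof}
Consider the compact set
$$
X=\{w\in\R^N:\ S_j(w)=\mu_j,\ j=1,\dots,d-1\}.
$$
Condition (\ref{cond}) is equivalent to $\mu_{2j}=2\sum_is_i^j$ for $j<p$. It says that $X$ contains a vector with distinct entries $\pm\sqrt{s_i}$, together with $0$ if $N$ is odd.

To a regular solution with $r=d$ we assign the vector $w\in\R^N$ in which $x_a$ is repeated $k_a-1$ times. By (\ref{master}) with $j=1$ we have $S_1(v)=\sum_ax_a$. So, by Proposition 1, such a solution exists if and only if there is $w\in X$ with $S_{2p}(w)=\mu_{2p}$ whose entries take exactly $d$ values $x_a$, with $\sum_ax_a\ne0$.

If the entries of $w$ take exactly $d$ values, then
\begin{equation}
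\sum_ax_a\ne0\iff\text{the gradients $\nabla S_j(w)$, $j\in J$, are independent.} \label{ind}
\end{equation}
Indeed, a linear relation between these gradients is a nonzero polynomial of degree at most $d$, without the term $y^{d-1}$, which vanishes at all $x_a$. Such a polynomial must be a multiple of $\prod_a(y-x_a)$.

\emph{Necessity.} By Theorem 1, $N\ge d+1$, that is, $D\ge4p$. Let $w$ be as above and $Q(y)=\prod_i(y-w_i)$. We call the coefficients of $y^{N-1},\dots,y^{N-d+1}$ the \emph{head} of a monic polynomial of degree $N$. By Newton's identities the head is equivalent to the power sums $S_1,\dots,S_{d-1}$ of the roots. Its odd-numbered coefficients vanish if and only if the odd ones among these sums do.

The operator $T=(1-\epsilon^2\partial_y^2)^N$ and its inverse act on heads and preserve this property. The map $(S_1,\dots,S_{d-1})$ has full rank at $w$. Hence for small $\epsilon\ne0$ there is a monic polynomial with real roots $w'$ whose head is that of $T^{-1}Q$.

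Now we run through the even numbers $m=d-1,d+1,\dots$ smaller than $N$. At each step the odd sums $S_j(w')$ with $j<m$ vanish. So the set of vectors with the same $S_1,\dots,S_m$ as $w'$ is invariant under change of sign. By (V) the odd function $S_{m+1}$ has a zero on this set, and we replace $w'$ by this zero. At the end all odd $S_j(w')$ with $j\le N$ vanish, so $\tilde Q(y)=\prod_i(y-w'_i)$ is even or odd.

The polynomial $T\tilde Q$ has the same parity and has the head of $Q$. By (N) its roots are real and simple. This proves (\ref{cond}).

\emph{Sufficiency.} Let $X$ contain a vector with $N\ge2p$ distinct entries. The gradients of $S_1,\dots,S_{2p}$ are independent there, so $S_{2p}$ is not constant on $X$. By (V), $I=S_{2p}(X)$ is a compact interval of positive length.

Call a value in $I$ \emph{exceptional} if $S_{2p}$ takes it at a point of $X$ where the gradients in (\ref{ind}) are dependent. There are only finitely many such values. Indeed, a point of $X$ with fewer than $d-1$ distinct entries is isolated among the points of $X$ with the same pattern of coincidences, by the Vandermonde determinant. So there are finitely many such points. The rest of $X$ is a smooth semi-algebraic manifold, on which $S_{2p}$ has finitely many critical values \cite{BCR}.

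Let $\mu_{2p}\in I$ be non-exceptional, and let $w$ maximize $S_d$ on the compact set $X\cap\{S_{2p}=\mu_{2p}\}$. (Extremal arguments of this kind are familiar from \cite{Arn,Tim}.) By the Lagrange rule all $w_i$ are roots of one nonzero polynomial of degree at most $d$, so they take at most $d$ values. They take at least $d$ values, since the $d$ gradients in (\ref{ind}) are independent. By (\ref{ind}), either $w$ or $-w$ gives a regular solution.

Conversely, by (\ref{ind}) any regular solution with $r=d$ has $\mu_{2p}$ in the interior of $I$. Since $\mu_{2p}$ is a non-constant affine function of $\Lambda$, the interval $I$ corresponds to an interval $[\Lambda_-,\Lambda_+]$. On it all $\mu_2,\mu_4,\dots,\mu_{2p}$ are positive, so $\Lambda=c_0/c_1>0$. Finally, appending a zero entry to $w$ shows that $I$ does not shrink as $N$ grows, and the extremal argument applies for every larger $N$.
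\end{proof}

For $p=2$ the criterion reduces to $D\ge8$ and $\alpha_2/\alpha_1>0$, in agreement with \cite{EI-19}.

\subsection{The case $p=3$, $r=5$}

For $p=3$ we have $c_1=2\alpha_1$, $c_2=8\alpha_2$ and $c_3=144\alpha_3$. Condition (\ref{cond}) gives
$$
\frac{c_2}{c_3}=\sum_is_i,\qquad \frac{9\alpha_1\alpha_3}{\alpha_2^2}=1+\frac{\sum_is_i^2}{(\sum_is_i)^2}.
$$
The last fraction runs over $(1/q,1)$. Thus the cubic model has a stable solution with five factor spaces for some $\Lambda$ if and only if
\begin{equation}
D\ge12,\qquad\frac{\alpha_2}{\alpha_1}>0,\qquad\frac19\Bigl(1+\frac1{\lfloor D/2\rfloor-3}\Bigr)<\frac{\alpha_1\alpha_3}{\alpha_2^2}<\frac29 .
\end{equation}

By Theorem 2, the lowest dimension in which a model of order $p$ has a stable solution with $2p-1$ factor spaces, $k_1=3$ and ${\rm var}=0$ is $D=4p+1$. The type is $(3,3,2,\dots,2)$. For $p=2$ this is the $D=9$ solution of ref. \cite{EI-18}. For $p=3$, $D=13$, an explicit example is
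\begin{equation}
v=H(1,1,1,-4,-4,-4,7,7,8,8,-9,-9),\qquad H>0.
\end{equation}
The odd equations (\ref{master}) hold, since $2-8+7+8-9=0$ and $2-128+343+512-729=0$. The even ones give $\mu_2=228H^2$, $\mu_4=13572H^4$ and $\mu_6=919428H^6$. Hence
$$
C(z)=1+114H^2z^2+9891H^4z^4+786964H^6z^6,
$$
that is,
\begin{equation}
\frac{\alpha_2}{\alpha_1}=\frac{19}{6594H^2},\qquad\frac{\alpha_3}{\alpha_1}=\frac1{712152H^4},\qquad\Lambda=\frac{786964}{9891}H^2.
\end{equation}
Here $S_1=3H$ and ${\rm var}=0$, and the solution is regular by (\ref{det}).

\section{The analysis of stability}

We work with the full nonlinear system (\ref{eom}). A solution $v$ is called \emph{stable} if, for every neighbourhood $O$ of $v$, each initial value with $E=0$ close enough to $v$ gives a unique solution for all $t\ge0$, which stays in $O$ and tends to $v$. It is called \emph{unstable} if some neighbourhood of $v$ is left by solutions starting arbitrarily close to $v$.

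\begin{proposition}
An exponential solution with $S_1(v)\ne0$ is stable if it is regular, and unstable otherwise. In the regular case $h(t)-v=O(e^{-S_1(v)t})$.
\end{proposition}

\begin{proof}
Let $\det(L_{ij}(v))\ne0$. Then the $L_i$ are local coordinates near $v$, and the evolution equations form a smooth system of ordinary differential equations. Since $dE=\sum_ih^idL_i$ and $S_1(v)\ne0$, the functions
$$
\xi=(L_1-L_n,\dots,L_{n-1}-L_n,E)
$$
are also local coordinates, with $\xi(v)=0$. In them the evolution equations take the exact form
\begin{equation}
\dot\xi=-S_1(h)\,\xi .
\end{equation}
Choose a ball $|\xi|\le\delta$ on which $S_1(h)/S_1(v)>1/2$. If $S_1(v)>0$, every solution starting in the ball stays there and tends to $v$ exponentially. Then $S_1(h(t))-S_1(v)$ is integrable, which gives the stated rate. If $S_1(v)<0$, every solution with $\xi\ne0$ leaves the ball, and there are such solutions with $E=0$ arbitrarily close to $v$.

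Let $\det(L_{ij}(v))=0$. By Proposition 1 one of the blocks is zero, so $L_{ij}(v)=0$ for some $i$ and all $j$. Consider the line obtained from $v$ by varying $h^i$ alone. Since $F$ and $L_j$ are affine in $h^i$, all $L_j$ keep their common value $F(v)/S_1(v)$ on this line, and $F(h)=S_1(h)F(v)/S_1(v)$ there. Therefore (\ref{eom}) holds for an arbitrary smooth function $h^i(t)$, the other components being fixed. Such solutions can start at $v$ and leave any bounded neighbourhood of it.
\end{proof}

For $p=2$ and $\det(L_{ij})\ne0$, the linearized version of this statement is due to Ivashchuk \cite{Ivas-16}. Lines of solutions with a free Hubble-like parameter were found in low dimensions in \cite{CPT} and discussed in \cite{Pavl-15,ChTop}.\footnote{Tables III and IV of ref. \cite{ChTop} mark a few points as degenerate although they lie on no such line. The proof above excludes this, and it can be checked by substitution. For example, for the type $(3,3)$ and $\alpha=\alpha_2/\alpha_1$, the blocks are proportional to $1+12\alpha h(H+h)$ and $1+12\alpha H(H+h)$. At the listed point $h=-5H$, $24\alpha H^2=-1$, these equal $-9$ and $3$.}

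\section{Conclusions}

We have reduced the search for exponential solutions with non-static volume in the Lovelock model of any order $p$ to the system (\ref{master}) for power sums. From it we have obtained the complete list of types of stable solutions, and the complete list of types $(3,k_2,\dots,k_r)$ which are compatible with zero variation of $G$. In particular, the bound $r\le2p-1$ is attained by stable solutions for every $p$, starting from $D=4p$, and with $k_1=3$ and constant $G$ starting from $D=4p+1$. In these two lists the couplings are chosen to suit the type. For prescribed couplings, condition (\ref{cond}) together with $D\ge4p$ decides whether stable solutions with $2p-1$ factor spaces occur.

As in refs. \cite{EI-18,EI-19}, stability refers to the class of metrics (\ref{metric}). We make no claim about non-diagonal or inhomogeneous perturbations, or about solutions with $S_1=0$.

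\section*{Appendix}

\begin{proof}[Proof of Lemma 1]
For $p=2$ the set $K$ is empty. Let $p\ge3$ and $\Omega_1\ne0$, and suppose that $\dim K\ge p-1$. The semi-algebraic set of admissible pairs $(y,f)$ has finite fibres over $f\in\R^{p-1}$. Hence there is an open set of polynomials $f$ on which an admissible $y=y(f)$ can be chosen analytically.

Pick $f$ in this set so that none of the numbers $f(0)+b_c-b_1$ is a complex critical value of $f$. To do so, first make the roots of $f-f(0)$ simple by a small change of $f$, and then multiply $f$ by a suitable factor close to $1$. In particular, $f'(0)\ne0$.

Along the family $f-\tau$, with small real $\tau$, we have $f(y_c^2)=b_c+\tau$. So $dy_1/d\tau\ne0$, and $u=y_1$ can be used as the parameter. Then
$$
f\bigl(y_c(u)^2\bigr)=f(u^2)+b_c-b_1,\qquad\Omega_1u+\sum_{c>1}\Omega_cy_c(u)=0 .
$$
The $y_c(u)$ are algebraic functions. Continue them along a common path in the complex plane to a point close to $u=0$. Both relations are preserved, and for $c>1$ the function $y_c^2-u^2$ is still not identically zero.

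By the choice of $f$ we have $y_c^2=\phi_c(u^2)$ there, with $\phi_c$ holomorphic at $0$. If $\phi_c(0)=0$, then $b_c=b_1$, and $f'(0)\ne0$ forces $y_c^2=u^2$. This is excluded for $c>1$. So for $c>1$ we have $\phi_c(0)\neq0$, and $y_c$ extends to an even holomorphic function of $u$ near $0$. Then $\Omega_1u$ is even, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma 2]
The lines spanned by nonzero points of $W$ form a set of dimension at most $d-s-2$. The subspaces of dimension $s+1$ containing a given line have codimension $d-s-1$ in the Grassmannian. So the subspaces $U$ with $U\cap W\subset\{0\}$ are dense. By the Borsuk-Ulam theorem \cite{Bor}, a continuous odd map from an $s$-dimensional sphere to $\R^s$ has a zero. We apply this to $\Phi$ on the unit sphere of $U$.
\end{proof}

\end{document}
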